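# Encounter-based reaction-subdiffusion with traps of arbitrary shape: moment conditions and sharp survival asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle that subdiffuses with index $\alpha$ inside a trap and is absorbed when its occupation time exceeds a random threshold with tail distribution $\Psi$. Earlier conditions for a finite mean first passage time (MFPT) were approximate and restricted to concentric spheres. We treat traps of arbitrary shape in any dimension. This requires the interface condition of the underlying random walk, because continuity of the density is shown to produce negative propagators. We obtain necessary and sufficient conditions for every moment of the absorption time to be finite, allowing subdiffusion outside the trap as well. For normal diffusion outside, we derive an exact MFPT formula and determine the long-time survival probability $S(t)$ up to a factor $1+o(1)$. One formula covers power-law, stretched exponential and gamma thresholds. We also prove that $S(t)\sim\Psi(t)$ if and only if $\Psi(t-t^\alpha)\sim\Psi(t)$. Stretched exponential thresholds therefore undergo a transition at exponent $1-\alpha$.

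## 1. Introduction

This paper concerns an encounter-based reaction-subdiffusion model introduced by Bressloff [1], building on models for normal diffusion [2, 3]. A particle moves in a bounded domain $\Omega$ and passes freely in and out of a trap $\mathcal U$. It is absorbed once its occupation time $A(t)$ in $\mathcal U$ exceeds an independent threshold $\widehat A$. Ref. [1] derived a propagator equation from a continuous-time random walk (CTRW). For concentric spheres in two and three dimensions, with subdiffusion only inside the trap, it expressed the MFPT through an inverse Laplace transform. Finiteness required $\mathbb E[\widehat A]<\infty$ and the convergence of a second integral that depends on the geometry and on $\alpha$. That integral was approximated for exponentially decaying thresholds and large traps.

Related results leave the general problem open. For normal diffusion, a Dirichlet-to-Neumann expansion is available in general domains, but its Laplace inversion is difficult [4]. For surface reactions, Ref. [5] found power-law tails under subdiffusion. Grebenkov and Ye [6] classified the long-time regimes of surface reactions under normal diffusion, obtaining the leading term of the logarithm in the exponential and stretched exponential regimes. Li and Han [7] treated variable-order subdiffusion on an interval with a perfectly absorbing end.

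The closest mathematical precedent is the theory of renewal processes sampled at heavy-tailed times [8, 9, 10], which contains saddle-point formulas and an insensitivity condition on the scale $\sqrt t$. That theory concerns cycles of finite mean duration, whereas sojourns in a subdiffusive trap have infinite mean.

Here we remove the restrictions on geometry and threshold in Ref. [1], and we go beyond the mean to all moments and to the survival probability. Section 2 formulates the model and explains why one interface condition of Ref. [1] must be changed. Section 3 gives the moment conditions and the exact MFPT. It also evaluates the spherical formulas of Ref. [1] without approximation and shows that their second condition is redundant. Section 4 derives the long-time asymptotics, with the main formula given by equation (4.13).

## 2. Encounter-based model of a subdiffusive trap

Let $\Omega\subset\mathbb R^d$ be bounded and connected, with a smooth reflecting boundary. The trap is a nonempty open Lipschitz set, possibly disconnected, with $\overline{\mathcal U}\subset\Omega$. The particle starts at $\mathbf x_0\in\mathcal V=\Omega\setminus\overline{\mathcal U}$. The index and diffusivity are $\alpha\in(0,1)$ and $D_\alpha$ in $\mathcal U$, and $\beta\in(0,1]$ and $D$ in $\mathcal V$. Thus $\beta=1$ means normal diffusion outside the trap. Set

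$$
\rho=\frac{|\mathcal V|}{|\mathcal U|},\qquad c=\frac{\rho D_\alpha}{D}. \tag{2.1}
$$

The threshold has a probability density $\psi$ on $(0,\infty)$, and $\Psi(a)=\mathbb P[\widehat A>a]$. The occupation time, the first passage time (FPT) for absorption and the survival probability are

$$
A(t)=\int_0^t I_{\mathcal U}(\mathbf X(t'))\,dt',\qquad \mathcal T=\inf\{t:A(t)>\widehat A\},\qquad S(t)=\mathbb E[\Psi(A(t))], \tag{2.2}
$$

where $I$ denotes an indicator function. All elliptic problems carry Neumann conditions on $\partial\Omega$. Units are fixed, $C$ denotes a constant that may change between lines, and $f\sim g$ means $f/g\to1$.

### 2.1 Propagator equation and interface condition

Let $\widetilde G$ be the Laplace transform of the joint density of $(\mathbf X(t),A(t))$, with $s$ conjugate to $t$ and $z$ conjugate to the occupation time. In the exact lattice equation of Ref. [1, section 3.1], the discrete Laplacian acts on the product of $\widetilde G$ and the local memory kernel. Keeping this order in the formal continuum limit gives

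$$
(s+zI_{\mathcal U})\widetilde G=\delta(\mathbf x-\mathbf x_0)+\nabla^2[\mathcal D\widetilde G],\qquad
\mathcal D=D_\alpha(s+z)^{1-\alpha}I_{\mathcal U}+Ds^{1-\beta}I_{\mathcal V}. \tag{2.3}
$$

Hence $\mathcal D\widetilde G$ and its normal derivative are continuous across $\partial\mathcal U$. Matching conditions of this type are known for CTRWs in composite media [11, 12, 13]. Ref. [1] uses the same bulk equations and flux condition, but takes $\widetilde G$ itself to be continuous. We return to that choice in section 2.3.

### 2.2 Stochastic representation

We define the process directly, using the standard time-change construction for variable-order CTRW limits [14, 15]. No proof below depends on the formal continuum limit.

Let $\mathbf Y(u)$ be reflected Brownian motion in $\Omega$ with generator $\nabla^2$. Write $L_{\mathcal U}(u)$ and $L_{\mathcal V}(u)$ for its occupation times. Let $\sigma_\alpha$ and $\sigma'_\beta$ be stable subordinators with Laplace exponents $s^\alpha$ and $s^\beta$, where $\sigma_1'(v)=v$. These processes and $\widehat A$ are independent. Define

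$$
\Theta(u)=\sigma_\alpha(L_{\mathcal U}(u)/D_\alpha)+\sigma'_\beta(L_{\mathcal V}(u)/D),\qquad
\mathbf X(t)=\mathbf Y(\inf\{u:\Theta(u)>t\}). \tag{2.4}
$$

The two terms of $\Theta$ are the physical times spent inside and outside the trap.

Put $m=(s+zI_{\mathcal U})/\mathcal D$. Conditionally on $\mathbf Y$, the mean of $e^{-st-zA(t)}$ at $t=\Theta(u)$ is $\exp(-\int_0^u m(\mathbf Y))$. A wait of length $\tau$ in $\mathcal U$ contributes a further factor $(1-e^{-(s+z)\tau})/(s+z)$ to the time integral of this weight. Integrating against the Lévy measure of the waits gives $1/\mathcal D$ per unit of $u$, and likewise in $\mathcal V$. The compensation and Feynman–Kac formulas therefore give, for bounded $f$,

$$
\int_0^\infty e^{-st}\,\mathbb E[e^{-zA(t)}f(\mathbf X(t))]\,dt=\big[(-\nabla^2+m)^{-1}(f/\mathcal D)\big](\mathbf x_0). \tag{2.5}
$$

This is the adjoint form of (2.3).

We will use the following properties of $N(a)=\inf\{v:\sigma_\alpha(v)>a\}$ [16]. It has the law of $a^\alpha N(1)$, it has a density with unbounded support, and

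$$
\mathbb E[e^{yN(a)}]=E_\alpha(ya^\alpha),\qquad \mathbb E[N(a)^q]=\frac{\Gamma(1+q)}{\Gamma(1+\alpha q)}\,a^{\alpha q}. \tag{2.6}
$$

Here $E_\alpha(y)=\sum_{k\ge0}y^k/\Gamma(1+\alpha k)$ is the Mittag-Leffler function. It satisfies $E_\alpha(y^\alpha)\sim e^y/\alpha$ as $y\to\infty$.

### 2.3 Loss of positivity under density continuity

Take $\beta=1$ and suppose instead that $\widetilde G$ and the flux are continuous. Fix $s>0$ and put $p=s+z$ and $\varepsilon=D_\alpha p^{1-\alpha}$. For bounded initial data $f$ on $\mathcal V$, the solution $G_p^f\in H^1(\Omega)$ satisfies

$$
\mathfrak a(G_p^f,\chi)+\varepsilon\int_{\mathcal U}\nabla G_p^f\cdot\nabla\chi+p\int_{\mathcal U}G_p^f\chi=\int_{\mathcal V}f\chi \tag{2.7}
$$

for all $\chi\in H^1(\Omega)$, where $\mathfrak a(G,\chi)=\int_{\mathcal V}(D\nabla G\cdot\nabla\chi+sG\chi)$. By coercivity, $G_p^f$ is analytic for $\operatorname{Re}p>0$.

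Suppose the propagator is nonnegative. For bounded $g\ge0$, the function $F(p)=\int_{\mathcal V}gG_p^f$ is then the Laplace transform of a nonnegative measure for $p\ge s$. By Landau's theorem, such a transform is singular at its abscissa of convergence. The representation thus extends to all $p>0$, and $F'(p)\le0$ there. On the other hand, differentiating (2.7) gives

$$
F'(p)=-(1-\alpha)D_\alpha p^{-\alpha}\int_{\mathcal U}\nabla G_p^f\cdot\nabla G_p^g-\int_{\mathcal U}G_p^fG_p^g. \tag{2.8}
$$

Let $G_0^f$ solve $\mathfrak a(G_0^f,\chi)=\int_{\mathcal V}f\chi$ on $\mathcal V$, and extend it harmonically into $\mathcal U$. With $e=G_p^f-G_0^f$ and norms in $L^2(\mathcal U)$,

$$
\mathfrak a(e,e)+\varepsilon\|\nabla e\|^2+p\|e\|^2
=-\varepsilon\int_{\mathcal U}\nabla G_0^f\cdot\nabla e-p\int_{\mathcal U}G_0^fe
\le C\varepsilon\,\mathfrak a(e,e)^{1/2}+Cp\|e\|.
$$

The inequality holds because harmonicity makes the first integral depend only on the trace of $e$. The left side is therefore $O(\varepsilon^2+p)$. As $p\to0$, we get $\|\nabla e\|\to0$ and $\|e\|=O(1)$, so

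$$
p^\alpha F'(p)\to-(1-\alpha)D_\alpha\,\mathfrak b(f,g),\qquad \mathfrak b(f,g)=\int_{\mathcal U}\nabla G_0^f\cdot\nabla G_0^g. \tag{2.9}
$$

Some bounded probability density has $\mathfrak b(f,f)>0$. Indeed, the corresponding functions $G_0^f$ span a dense subspace of $H^1(\mathcal V)$, so their traces cannot all be constant on the boundary of each component of $\mathcal U$. For such an $f$, take $g=\|f\|_\infty-f$. Since $G_0^1$ is constant, $\mathfrak b(f,g)=-\mathfrak b(f,f)<0$. Thus $F'(p)>0$ for small $p$, a contradiction.

**Result 1.** *Let $\beta=1$. For every geometry and every $\alpha\in(0,1)$, there is a bounded initial density for which continuity of density and flux does not give a nonnegative propagator.*

This obstruction vanishes for the radially symmetric data used in Ref. [1]. It rules out density continuity as the basis of a general theory, so we work with (2.4) unless stated otherwise.

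## 3. FPT problem for a trap of arbitrary shape

Define $u_\ell=\inf\{u:L_{\mathcal U}(u)>\ell\}$ and $\Lambda(\ell)=L_{\mathcal V}(u_\ell)$. Absorption occurs when $L_{\mathcal U}$ reaches the level $D_\alpha N(\widehat A)$. This level is independent of $\mathbf Y$ and has a continuous law, so it is almost surely not a level at which $L_{\mathcal U}$ is constant. Adding the times spent inside and outside the trap gives

$$
\mathcal T=\widehat A+\sigma'_\beta(Z),\qquad Z=\frac1D\,\Lambda\big(D_\alpha N(\widehat A)\big). \tag{3.1}
$$

### 3.1 Conditions on the threshold for finite moments

Positivity of the Neumann heat kernel gives a $\delta>0$ such that $\mathbb P[L_{\mathcal U}(1)>\delta]\ge\delta$ from every starting point. By the Markov property, $u_\ell$ is stochastically bounded by a sum of $\lfloor\ell/\delta\rfloor+1$ independent geometric variables. Together with the ergodic theorem, this yields

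$$
\mathbb E[\Lambda(\ell)^q]\le C_q(1+\ell)^q\quad(q>0),\qquad \Lambda(\ell)/\ell\to\rho\quad\text{a.s.} \tag{3.2}
$$

Fatou's lemma gives a lower bound of order $\ell^q$ for large $\ell$. By (2.6), $\mathbb E[Z^q]$ is therefore finite exactly when $\mathbb E[\widehat A^{\alpha q}]$ is finite.

Moreover, $Z>0$ almost surely, and $\sigma'_\beta(Z)$ has the law of $Z^{1/\beta}\sigma'_\beta(1)$ with independent factors. For $\beta<1$, the $q$th moment of $\sigma'_\beta(1)$ equals $\Gamma(1-q/\beta)/\Gamma(1-q)$ if $q<\beta$ and is infinite otherwise. Since both terms in (3.1) are nonnegative, we obtain the following criterion.

**Result 2.** *Let $q>0$, with arbitrary geometry and threshold density.*

- *If $\beta=1$, then $\mathbb E[\mathcal T^q]<\infty$ if and only if $\mathbb E[\widehat A^q]<\infty$.*
- *If $\beta<1$, then $\mathbb E[\mathcal T^q]<\infty$ if and only if $q<\beta$ and $\mathbb E[\widehat A^{\,q\max(1,\alpha/\beta)}]<\infty$.*

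### 3.2 Exact MFPT

Let $h\in C^1(\overline\Omega)$ solve

$$
-\nabla^2h=I_{\mathcal V}-\rho I_{\mathcal U},\qquad\int_{\mathcal U}h=0.
$$

Then $h(\mathbf Y(u))+L_{\mathcal V}(u)-\rho L_{\mathcal U}(u)$ is a martingale. Stopping it at the integrable time $u_\ell$ gives

$$
\mathbb E[\Lambda(\ell)]=\rho\ell+h(\mathbf x_0)-\mathbb E[h(\mathbf Y(u_\ell))]. \tag{3.3}
$$

To expand the last term, consider the weighted eigenvalue problem

$$
-\nabla^2\phi_n=\lambda_nI_{\mathcal U}\phi_n\ \text{ in }\Omega,\qquad \int_{\mathcal U}\phi_n\phi_{n'}=\delta_{nn'},\qquad 0=\lambda_0<\lambda_1\le\cdots. \tag{3.4}
$$

Give $H^1(\Omega)$ the equivalent squared norm $\int_\Omega|\nabla\chi|^2+\int_{\mathcal U}\chi^2$. Let $\mathcal X$ be the orthogonal complement of the functions that vanish on $\mathcal U$. The spectral theorem for the compact form $\int_{\mathcal U}\chi^2$ shows that the functions $\phi_n/\sqrt{1+\lambda_n}$ are an orthonormal basis of $\mathcal X$.

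Set $h_n=\int_{\mathcal U}h\phi_n$. Then $h_0=0$, and Green's identity gives, for $n\ge1$,

$$
\eta_n:=h_n\phi_n(\mathbf x_0)=\frac{\phi_n(\mathbf x_0)}{\lambda_n}\int_{\mathcal V}\phi_n. \tag{3.5}
$$

Elements of $\mathcal X$ are harmonic in $\mathcal V$, so evaluation at $\mathbf x_0$ is a bounded functional on $\mathcal X$. Bessel's inequality shows that $\sum\phi_n(\mathbf x_0)^2/(1+\lambda_n)$ and $\sum(1+\lambda_n)h_n^2$ converge. Hence $\sum|\eta_n|<\infty$.

For $k>0$, changing variables from $\ell$ to $u$ and applying the Feynman–Kac formula gives

$$
\int_0^\infty e^{-k\ell}\,\mathbb E[h(\mathbf Y(u_\ell))]\,d\ell
=\big[(-\nabla^2+kI_{\mathcal U})^{-1}(I_{\mathcal U}h)\big](\mathbf x_0)=\sum_{n\ge1}\frac{\eta_n}{k+\lambda_n}.
$$

By right-continuity, $\mathbb E[h(\mathbf Y(u_\ell))]=\sum\eta_ne^{-\lambda_n\ell}$ for all $\ell\ge0$. Put $\tau_\infty=\mathbb E[\Lambda(0)]/D$, which for $\beta=1$ is the MFPT to a perfectly absorbing trap. Averaging (3.3) with (2.6) gives

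$$
\mathbb E[Z]=\tau_\infty+\frac{c\,\mathbb E[\widehat A^\alpha]}{\Gamma(1+\alpha)}+\frac1D\sum_{n\ge1}\eta_n\,\mathbb E\big[1-E_\alpha(-D_\alpha\lambda_n\widehat A^\alpha)\big]. \tag{3.6}
$$

**Result 3.** *For $\beta=1$, the MFPT is $\tau^\Psi=\mathbb E[\widehat A]+\mathbb E[Z]$, with $\mathbb E[Z]$ given by (3.6). The series converges absolutely. Whenever $\mathbb E[\widehat A]<\infty$, equation (3.3) also gives*

$$
\left|\tau^\Psi-\mathbb E[\widehat A]-\frac{c\,\mathbb E[\widehat A^\alpha]}{\Gamma(1+\alpha)}\right|\le\frac{\max h-\min h}{D}. \tag{3.7}
$$

The right side is independent of $\psi$, $\alpha$, $D_\alpha$ and $\mathbf x_0$.

### 3.3 Concentric spheres

Let $\mathcal U$ and $\Omega$ be concentric balls of radii $R_1<R_2$. Only radial modes contribute to (3.6), and they are constant in $\mathcal V$. With $j_n$ the positive zeros of the Bessel function $J_{d/2}$,

$$
\lambda_n=\frac{j_n^2}{R_1^2},\qquad \phi_n(R_1)^2=\frac{2}{d|\mathcal U|},\qquad \eta_n=\frac{2\rho}{d\lambda_n}.
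$$

The same spectrum settles the finiteness question for the density-continuity model. The formulas of Ref. [1, sections 4.2 and 4.3] for $d=2,3$ can be written as

$$
\tau^\Psi_{\rm cont}=\tau_\infty+\mathbb E[\widehat A]+\frac{\rho R_1^2}{dD_\alpha}\int_0^\infty\psi(a)\,\mathcal L_a^{-1}\!\left[z^{\alpha-2}\frac{I_{d/2-1}(x)}{xI_{d/2}(x)}\right]da,
$$

where $x=R_1\sqrt{z^\alpha/D_\alpha}$ and $I_{d/2-1}$, $I_{d/2}$ are modified Bessel functions. We use the classical expansion

$$
\frac{I_{d/2-1}(x)}{xI_{d/2}(x)}=\frac d{x^2}+\sum_{n\ge1}\frac2{x^2+j_n^2}.
$$

The function $z^{\alpha-2}/(z^\alpha+D_\alpha\lambda_n)$ is the transform of $g_n(a)=\int_0^aE_\alpha(-D_\alpha\lambda_nb^\alpha)\,db\ge0$. Tonelli's theorem permits termwise inversion, giving

$$
\tau^\Psi_{\rm cont}=\tau_\infty+(1+\rho)\,\mathbb E[\widehat A]+\frac{2\rho}{d}\sum_{n\ge1}\int_0^\infty\Psi(a)E_\alpha(-D_\alpha\lambda_na^\alpha)\,da. \tag{3.8}
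$$

The sum equals $\mathbb E[g(\widehat A)]$ with $g=\sum g_n$. This function is increasing and concave, and it is finite because its Laplace transform is finite. Thus $0\le g(a)\le g(1)(1+a)$. It follows that $\tau^\Psi_{\rm cont}$ is finite if and only if $\mathbb E[\widehat A]<\infty$. The second condition of Ref. [1] is always implied by the first.

## 4. Long-time behavior of the survival probability

Until section 4.5 we take $\beta=1$. Let $B(t)=t-A(t)$ be the time spent outside the trap.

### 4.1 Constant reactivity

For constant reactivity $z$, the survival probability is $e^{-zt}M(z,t)$, where $M(z,t)=\mathbb E[e^{zB(t)}]$. To treat general thresholds, we need an estimate of $M$ that remains uniform as $z\to0$. Setting $f=1$ and $s=p-z$ in (2.5) gives the Laplace transform

$$
\widetilde M(z,p)=\frac1p+\frac z{Dp}[\mathcal RI_{\mathcal V}](\mathbf x_0),\qquad
\mathcal R=(-\nabla^2+m)^{-1},\qquad m=\frac{p^\alpha}{D_\alpha}I_{\mathcal U}+\frac{p-z}DI_{\mathcal V}. \tag{4.1}
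$$

For $z>0$, the lowest eigenvalue of $-\nabla^2+m$ increases strictly with $p\ge0$. It is negative at $p=0$ and positive at $p=z$. Let $w(z)\in(0,z)$ be its unique zero, with positive eigenfunction $\varphi_z$. The eigenvalue is simple, so $w$ is analytic, and first-order perturbation theory gives

$$
w'(z)=\left[1+\frac{\alpha Dw^{\alpha-1}}{D_\alpha}\frac{\int_{\mathcal U}\varphi_z^2}{\int_{\mathcal V}\varphi_z^2}\right]^{-1}\in(0,1). \tag{4.2}
$$

The lowest eigenvalue is also analytic in the two values of $m$, with derivatives $|\mathcal U|/|\Omega|$ and $|\mathcal V|/|\Omega|$ at $m=0$. By the implicit function theorem, $w^\alpha=cr+O(r^2)$ is an analytic function of $r=z-w$ near zero. Writing $w=\omega(r)$, we have $w'=\omega'/(1+\omega')$ and $w''=\omega''/(1+\omega')^3$. Hence, as $z\to0$,

$$
w(z)\sim(cz)^{1/\alpha},\qquad w'(z)\sim\frac{w(z)}{\alpha z},\qquad w''(z)=O(z^{1/\alpha-2}). \tag{4.3}
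$$

Set $w=0$ for $z\le0$, so that $w\in C^1(\mathbb R)$. Define

$$
\mathcal C(z)=\frac{\alpha zw'(z)}{w(z)}\,\frac{\varphi_z(\mathbf x_0)\int_{\mathcal V}\varphi_z}{\int_{\mathcal V}\varphi_z^2},\qquad\mathcal C(0)=1. \tag{4.4}
$$

This function is positive and continuous on $[0,\infty)$. We now show that, for every $z_1>0$,

$$
M(z,t)\sim\mathcal C(z)\,E_\alpha\big([w(z)t]^\alpha\big)\quad\text{as }t\to\infty,\ \text{uniformly for }0<z\le z_1. \tag{4.5}
$$

*Contour representation.* Consider $p\ne0$ in the sector $|\arg p|\le3\pi/4$, and $0\le z\le z_1$. If $p$ is not real, $\operatorname{Im}m$ has a strict sign, so $\mathcal R$ exists by the Fredholm alternative. Wherever it exists, $\mathcal R$ is continuous in $(z,p)$ and analytic in $p$, as an operator on $L^\infty$.

For large $|p|$ we have $\operatorname{Re}(e^{-i\arg(p)/2}m)\ge1$, which bounds $\mathcal R$ on $L^2$. Elliptic regularity then bounds $\|\mathcal RI_{\mathcal V}\|_\infty$ by a polynomial in $|p|$.

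For $z>0$, the largest real singularity is a simple pole at $p=w(z)$. The residue of $\mathcal R$ there is $\varphi_z\otimes\varphi_z/\int_\Omega\varphi_z^2\,\partial_pm$. By (4.2), the residue of $\widetilde M$ is $\mathcal C(z)/\alpha$.

Let $\mathcal H_b$ consist of the arc $|p|=b$ in the sector and the two rays $\arg p=\pm3\pi/4$, $|p|\ge b$. For $b>w(z)$,

$$
M(z,t)=\frac1{2\pi i}\int_{\mathcal H_b}e^{pt}\widetilde M(z,p)\,dp. \tag{4.6}
$$

To justify this, invert $p^{-k}\widetilde M$ for a large integer $k$, deform the contour, and differentiate $k$ times. If $b<w(z)$ and $w(z)$ is the only pole in $[b,\infty)$, the term $\mathcal C(z)e^{wt}/\alpha$ must be added.

It suffices to prove (4.5) along sequences with $t\to\infty$, $z\to z_*$ and $w(z)t\to y\in[0,\infty]$.

*The case $z_*>0$.* The spectral gap provides a fixed $b\in(0,w(z_*))$ such that $w(z)$ is the only pole in $[b,\infty)$ for $z$ near $z_*$. The integral is $O(e^{bt})$, so the residue gives (4.5).

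*The case $z_*=0$.* Since $m\ge-z/D$ for $p>0$, the second eigenvalue stays positive and $w(z)$ is the only pole.

We need an estimate for small potentials. Use bars for averages over $\Omega$, and supremum norms. Suppose that $\|m\|$ is small and $|\overline m|\ge\delta\|m\|>0$. If $(-\nabla^2+m)\chi=f$ and $\chi=\overline\chi+\chi^\perp$, then

$$
\|\chi^\perp\|\le C(\|f\|+\|m\||\overline\chi|),\qquad \overline m\,\overline\chi=\overline f-\overline{m\chi^\perp}.
$$

The first relation follows from boundedness of the Neumann Green's operator, and the second from averaging the equation. Together they give $\|m\||\overline\chi|\le C\|f\|$, and hence

$$
\overline m\,\mathcal Rf=\overline f+O(\|m\|\|f\|). \tag{4.7}
$$

In our case $\overline m=|\mathcal U|(p^\alpha+cp-cz)/(D_\alpha|\Omega|)$ and $cz\sim w^\alpha$. Choose $b=w/2$ if $y=\infty$, and $b=(2y+1)/t$ otherwise. In both cases $|p^\alpha-w^\alpha|\ge\delta(|p|^\alpha+w^\alpha)$ on $\mathcal H_b$, for some fixed $\delta>0$. Thus (4.7) applies where $|p|\le\epsilon$, for a small fixed $\epsilon$, and gives

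$$
p\widetilde M(z,p)=1+\frac{cz}{p^\alpha+cp-cz}\big[1+O(|p|^\alpha+z)\big]. \tag{4.8}
$$

In particular, $p\widetilde M$ is bounded there. The rest of the contour contributes an exponentially small amount.

If $y=\infty$, the integral is $O(e^{wt/2})$ and the residue dominates. If $y<\infty$, we substitute $p=\zeta/t$ in (4.6). Dominated convergence and Hankel's representation of $E_\alpha$ give

$$
M(z,t)\to\frac1{2\pi i}\int_{\mathcal H_{2y+1}}\frac{e^\zeta\zeta^{\alpha-1}}{\zeta^\alpha-y^\alpha}\,d\zeta=E_\alpha(y^\alpha).
$$

This completes the proof of (4.5).

### 4.2 Condition for the threshold to determine the tail

Assume that $\Psi>0$ everywhere, and put $K=-\ln\Psi$. Then

$$
\frac{S(t)}{\Psi(t)}=\mathbb E\big[e^{K(t)-K(t-B(t))}\big]\ge1. \tag{4.9}
$$

Taking $z=kt^{-\alpha}$ in (4.5) gives $\mathbb E[e^{kB(t)/t^\alpha}]\to E_\alpha(ck)$ for all $k\ge0$. Thus $B(t)/t^\alpha$ converges in law to $cN(1)$, a limit of Darling–Kac type [17]. In particular, $\mathbb P[B(t)\ge t^\alpha]$ has a positive limit. Since

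$$
\frac{S(t)}{\Psi(t)}-1\ge\mathbb P[B(t)\ge t^\alpha]\left(\frac{\Psi(t-t^\alpha)}{\Psi(t)}-1\right),
$$

the relation $S\sim\Psi$ forces $K(t)-K(t-t^\alpha)\to0$.

Conversely, assume this last limit and fix $\epsilon>0$. Step down from $t$ using the map $a\mapsto a-a^\alpha$. For large $t$ and $0\le b\le t/2$, at most $1+2b/t^\alpha$ steps are needed to pass $t-b$, and each changes $K$ by at most $\epsilon$. Hence

$$
K(t)-K(t-b)\le\epsilon(1+2b/t^\alpha).
$$

Taking $b=t/2$ and summing over dyadic scales gives $K(t)=o(t^{1-\alpha})$. The inequality therefore extends to $t/2<b\le t$. By (4.9), $\limsup S/\Psi\le e^\epsilon E_\alpha(2c\epsilon)$, and we let $\epsilon\to0$.

**Result 4.** *For $\beta=1$ and any unbounded threshold,*

$$
S(t)\sim\Psi(t)\quad\Longleftrightarrow\quad\Psi(t-t^\alpha)\sim\Psi(t).
$$

### 4.3 Encounter-dependent reactivity

We now find the asymptotics whether or not this condition holds. Suppose that the reactivity $\kappa=K'$ is positive and continuously differentiable for large $a$, and that

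$$
\kappa(a)\to\kappa_\infty\in[0,\infty),\qquad a\kappa'(a)\to0,\qquad a\kappa'(a)=O(\kappa(a)). \tag{4.10}
$$

These conditions hold for Pareto, lognormal, stretched exponential and gamma thresholds.

Put $\theta=1-w'(\kappa_\infty)>0$. For large $t$, the map $a\mapsto t[1-w'(\kappa(a))]$ sends $[\theta t/2,t]$ into itself. Its derivative tends to zero uniformly, by (4.3) and (4.10). There is therefore a unique solution in that interval of

$$
a_t=t\,[1-w'(\kappa_t)],\qquad\kappa_t=\kappa(a_t). \tag{4.11}
$$

Let $\mathbb E^*$ denote expectation under the tilted measure with weight $e^{\kappa_tB(t)}/M(\kappa_t,t)$. Define

$$
\Delta=a_t-A(t)=B(t)-tw'(\kappa_t),\qquad \mathcal E=K(a_t)-K(A(t))-\kappa_t\Delta.
$$

Then, exactly,

$$
S(t)=\Psi(a_t)\,e^{-\kappa_t(t-a_t)}\,M(\kappa_t,t)\,\mathbb E^*[e^{\mathcal E}]. \tag{4.12}
$$

It remains to show that $\mathbb E^*[e^{\mathcal E}]\to1$.

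*Concentration of $\Delta$.* By (4.5), $M(z,t)e^{-w(z)t}$ is bounded above and away from zero for $0<z\le z_1$ and large $t$. Also $M\le1$ for $z\le0$. For $|k|\le1$, it follows that

$$
\mathbb E^*[e^{k\Delta}]\le Ce^{t\mathcal I(\kappa_t,k)},\qquad \mathcal I(z,k)=w(z+k)-w(z)-kw'(z).
$$

If $|k|\le z/2$, then (4.3) gives $\mathcal I\le Cz^{1/\alpha-2}k^2$. If $z/2<|k|\le1$, each term of $\mathcal I$ is $O(|k|^{1/\alpha})$. In both cases,

$$
\mathcal I(\kappa_t,k)\le Cv_tk^2,\qquad v_t=1+\kappa_t^{1/\alpha-2}.
$$

For $|k|>1$, the bound $|\Delta|\le t$ gives $e^{k\Delta}\le e^{tk^2}$. Thus $\mathbb E^*[e^{k\Delta}]\le Ce^{Cv_ttk^2}$ for all real $k$. Chernoff's inequality yields

$$
\mathbb P^*\big[|\Delta|>x\sqrt{v_tt}\,\big]\le Ce^{-x^2/C}.
$$

*Paths with $A(t)\ge a_t/2$.* Taylor's theorem gives

$$
|\mathcal E|\le\epsilon_t\frac{\Delta^2}{v_tt},\qquad \epsilon_t=v_t\,t\sup_{a_t/2\le a\le t}|\kappa'(a)|.
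$$

If $\kappa_\infty>0$, then $v_t$ is bounded and $\epsilon_t\to0$ by (4.10). If $\kappa_\infty=0$, the last condition in (4.10) makes $\kappa(a)$ comparable to $\kappa_t$ on this interval. Then $\epsilon_t=O(\kappa_t+\kappa_t^{1/\alpha-1})\to0$. By the Gaussian tail bound,

$$
\mathbb E^*\big[|e^{\mathcal E}-1|;\ A(t)\ge a_t/2\big]=O(\epsilon_t).
$$

*Paths with $A(t)<a_t/2$.* On these paths $\Delta>\theta t/4$. Since $w'$ is uniformly continuous on compact sets, we can fix a small $k>0$ with $\mathcal I(\kappa_t,k)\le k\theta/8$. The tilted probability of these paths is then at most $Ce^{-k\theta t/8}$. Moreover, $K(a)=\kappa_\infty a+o(t)$ uniformly for $0\le a\le t$, so $\mathcal E=o(t)$ uniformly. Their contribution therefore vanishes.

Hence $\mathbb E^*[e^{\mathcal E}]\to1$. Substituting (4.5) into (4.12) gives our main formula.

**Result 5.** *Let $\beta=1$ and assume (4.10). In any geometry, as $t\to\infty$,*

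$$
S(t)\sim\mathcal C(\kappa_\infty)\,\Psi(a_t)\,e^{-\kappa_t(t-a_t)}\,E_\alpha\big([w(\kappa_t)\,t]^\alpha\big), \tag{4.13}
$$

*where $a_t$ and $\kappa_t$ are given by (4.11), and $\mathcal C$ by (4.4).*

### 4.4 Gamma and stretched exponential thresholds

Consider first the gamma density $\psi(a)=\kappa_0(\kappa_0a)^{\mu-1}e^{-\kappa_0a}/\Gamma(\mu)$, the example of Ref. [1]. Here $\kappa(a)=\kappa_0+O(1/a)$, $\kappa'(a)=O(a^{-2})$ and $\Psi\sim\psi/\kappa_0$. The total exponent in (4.13) is

$$
-\kappa_0t+t\big[w(\kappa_t)+(\kappa_0-\kappa_t)w'(\kappa_t)\big]=-[\kappa_0-w(\kappa_0)]\,t+O(1/t).
$$

Therefore

$$
S(t)\sim\frac{\mathcal C(\kappa_0)}{\alpha\,\Gamma(\mu)}\big[\kappa_0(1-w'(\kappa_0))\,t\big]^{\mu-1}e^{-[\kappa_0-w(\kappa_0)]t}. \tag{4.14}
$$

Next let $\Psi(a)=e^{-ka^\gamma}$ with $0<\gamma<1$. Now $t-a_t=O(t\kappa(t)^{1/\alpha-1})$, so Taylor's theorem gives

$$
K(t)-K(a_t)-\kappa_t(t-a_t)=O\big(t\kappa(t)^{2/\alpha-1}\big)=o\big(t\kappa(t)^{1/\alpha}\big).
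$$

Also $[w(\kappa_t)t]^\alpha\sim ck\gamma\,t^{\alpha+\gamma-1}$. Equation (4.13) thus has three regimes:

$$
\begin{aligned}
S(t)/\Psi(t)&\to1, &&\gamma<1-\alpha,\\
S(t)/\Psi(t)&\to E_\alpha(ck\gamma), &&\gamma=1-\alpha,\\
\ln[S(t)/\Psi(t)]&\sim(ck\gamma)^{1/\alpha}\,t^{(\alpha+\gamma-1)/\alpha}, &&\gamma>1-\alpha.
\end{aligned} \tag{4.15}
$$

In the last regime, survival is dominated by particles that spend an atypically long time outside the trap. Equation (4.13) also contains all the nonvanishing corrections to this logarithm.

### 4.5 Subdiffusion outside the trap

Finally, let $\beta<1$. The probability $\mathbb P[\sigma'_\beta(v)>t]$ is at most $Cvt^{-\beta}$, and for fixed $v$ it is asymptotic to $vt^{-\beta}/\Gamma(1-\beta)$.

Suppose first that $\mathbb E[\widehat A^\alpha]<\infty$, so that $\mathbb E[Z]<\infty$. Dominated convergence gives $\mathbb P[\sigma'_\beta(Z)>t]\sim\mathbb E[Z]t^{-\beta}/\Gamma(1-\beta)$. For every $\epsilon>0$,

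$$
\mathbb P[\widehat A>\epsilon t,\ \sigma'_\beta(Z)>\epsilon t]\le C(\epsilon t)^{-\beta}\,\mathbb E[Z;\widehat A>\epsilon t]=o(t^{-\beta}).
$$

If $\mathcal T>t$, then either one term of (3.1) exceeds $(1-\epsilon)t$ or both exceed $\epsilon t$. Conversely, $\mathcal T>t$ whenever either term exceeds $t$. The two tails therefore add asymptotically, provided $\Psi$ is regularly varying or $o(t^{-\beta})$.

Suppose instead that $\Psi$ is regularly varying with index $-\gamma$, where $0<\gamma<\alpha$. Let $\mathcal T_a$ be the FPT for a fixed threshold $a$. By (3.1) and (3.2), $(\mathcal T_a-a)/a^{\alpha/\beta}$ converges in law to $W=(cN(1))^{1/\beta}\sigma'_\beta(1)$. Set

$$
n=t^{\min(1,\beta/\alpha)},\qquad
\Xi=\begin{cases}1,&\alpha<\beta,\\1+W,&\alpha=\beta,\\W^{\beta/\alpha},&\alpha>\beta.\end{cases}
$$

The monotone functions $x\mapsto\mathbb P[\mathcal T_{xn}>t]$ converge to $\mathbb P[\Xi>1/x]$ at its continuity points. The measures $\mathbb P[\widehat A/n\in dx]/\Psi(n)$ converge weakly to $\gamma x^{-\gamma-1}dx$ on $(\epsilon,\infty)$.

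For $\epsilon\le1/2$, thresholds below $\epsilon n$ contribute at most $Ct^{-\beta}\,\mathbb E[1+\widehat A^\alpha;\widehat A\le\epsilon n]$ to $S(t)$. Since $n^\alpha\le t^\beta$, Karamata's theorem bounds this by $C\epsilon^{\alpha-\gamma}\Psi(n)$ for large $t$. Integrating over $x$ and letting $\epsilon\to0$ gives $S(t)/\Psi(n)\to\mathbb E[\Xi^\gamma]$.

**Result 6.** *Let $\beta<1$. If $\mathbb E[\widehat A^\alpha]<\infty$ and $\Psi$ is regularly varying or $o(t^{-\beta})$, then*

$$
S(t)\sim\Psi(t)+\frac{\mathbb E[Z]}{\Gamma(1-\beta)}\,t^{-\beta},
$$

*with $\mathbb E[Z]$ given by (3.6). If $\Psi$ is regularly varying with index $-\gamma\in(-\alpha,0)$, then*

$$
S(t)\sim\mathbb E[\Xi^\gamma]\,\Psi\big(t^{\min(1,\beta/\alpha)}\big).
$$

Taken together, the results show where subdiffusion and absorption interact.

(i) With normal diffusion outside, neither $\alpha$ nor the geometry affects which moments are finite. They affect the value of the MFPT through $c\,\mathbb E[\widehat A^\alpha]$ and a uniformly bounded correction.

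(ii) The index $\alpha$ does decide when the threshold alone determines survival. The criterion is independent of the shape of the trap, and the critical constant in (4.15) depends on the geometry only through the volume ratio.

(iii) With subdiffusion outside and a power-law threshold of exponent $\gamma\ne\alpha$, the survival exponent is $\min(\beta,\gamma,\gamma\beta/\alpha)$. It can depend on $\alpha$ only when the exterior is more strongly subdiffusive than the trap.

## 5. Conclusion

We have replaced approximate MFPT conditions for spherical traps by necessary and sufficient conditions for all moments in arbitrary geometry. The representation (3.1) also gives an exact MFPT with no Laplace inversion left to perform. The uniform estimate (4.5) reduces the long-time non-Markovian problem to one principal eigenvalue problem and the scalar equation (4.11). These results use the CTRW interface condition, since density continuity does not preserve positivity. For the spherical formulas of Ref. [1], the criterion $\mathbb E[\widehat A]<\infty$ holds as well.

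Several cases remain open. Equation (4.13) does not cover reactivities that grow without bound, and Result 6 omits the borderline case $\gamma=\alpha$ with $\mathbb E[\widehat A^\alpha]=\infty$. It would also be useful to adapt the tilting argument to the boundary local time, where it may supply the prefactors missing from the regimes of Ref. [6].
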